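\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\LCF}{\mathsf{LCF}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Scan}{\mathsf{Scan}}

\title{Long LCF with $k$ Mismatches by Splitting at the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Factor with $k$ Mismatches problem asks for the longest factors of
two strings, of total length $n$, that differ in at most $k$ positions.
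Charalampopoulos et al.\ (CPM 2018) proved that, for $k=\Oh(\log n)$, an answer of length at least $\ell$
can be found in $\Oh(n+2^{\Oh(k)}n\log^{k+1}n/(k^k\sqrt{\ell}))$ time.
For constant $k$ and $\ell=\Omega(\log^{2k+2}n)$, this is linear.
We give a short proof of their theorem for the whole range of parameters.
The algorithm is deterministic and consists of one recursive procedure, which halves a list of string pairs at its median.
It uses no tries, heavy paths, or search trees; the only results we import are
constant-time longest common prefix queries and linear-time selection.
For constant $k$, it works in linear space.
\end{abstract}

\section{Introduction}
A longest common factor (LCF) of two strings $X$ and $Y$ of total length $n$ can be read off their
suffix tree in $\Oh(n)$ time. As a measure of similarity it is fragile, since one substitution may halve its length.
This motivates the LCF$_k$ problem, in which the two factors may differ in up to $k$ positions.

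Flouri et al.~\cite{FGKU} solved this problem in $\Oh(n^2)$ time for any $k$ and in $\Oh(n\log n)$ time for $k=1$.
Thankachan et al.~\cite{TAA} reached $\Oh(n\log^k n)$ time for constant $k$ with the
recursive heavy-path decomposition of Cole et al.~\cite{CGL}.
Kociumaka et al.~\cite{KRS} showed that the Strong Exponential Time Hypothesis excludes strongly subquadratic time for $k=\Omega(\log n)$.

Charalampopoulos et al.~\cite{Long} discovered that linear time suffices when the answer is polylogarithmically long.
Their proof samples positions with a difference cover and then has two substantial parts.
The first builds a trie of a \emph{$k$-complete family} of modified strings. It uses finger search trees
and a token argument, and the modified strings are matched according to half-integer costs.
The second solves the \emph{Two String Families LCP Problem} through a problem on colored trees~\cite{CIMS,FGKU},
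which in turn rests on fast merging of AVL trees~\cite{BT}.
For constant $k$, the bound was later improved to $\Oh(n+n\log^{k+1}n/\ell)$, where $\ell$ is the length of the answer,
on the way to an $\Oh(n\log^{k-1/2}n)$-time algorithm for LCF$_k$~\cite{Faster}.
That work still relies on families of modified strings and on the Two String Families LCP Problem,
and it replaces the difference cover with synchronizing sets and an analysis of periodic fragments.

In the related area of text indexing, Bibbens et al.~\cite{BBM} recently gave a new exposition of the structure of Cole et al.
Each of their nodes has a pivot string, splits its strings into four sets of at most half the size,
and recurses on altered and unaltered copies of these sets.

\subsection{Our Contribution}
Write $\LCF_k(X,Y)$ for the largest length of a factor of $X$ that is within Hamming distance $k$ of an equally long factor of $Y$.
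The problem studied in~\cite{Long} is the following.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Problem} LCF$_k(X,Y,\ell)$\\
\textbf{Input:} Strings $X,Y$ with $|X|+|Y|=n$, a mismatch bound $k\ge0$, and a threshold $\ell\ge1$.\\
\textbf{Output:} ``NONE'' if $\LCF_k(X,Y)<\ell$; otherwise the value $\LCF_k(X,Y)$.
\end{minipage}}
\medskip

We reprove the main theorem of~\cite{Long}, including its dependence on non-constant $k$ (Theorem~\ref{thm:main}).
The sampling step is kept. Everything after it is replaced by one recursion, which rests on two elementary lemmas
and is analyzed by Pascal's rule. Linear space for constant $k$, which takes considerable effort in~\cite{Faster},
needs no extra work here. The contribution is the proof: we do not improve the running time,
and we do not reprove the sharper bound of~\cite{Faster} for constant $k$.

\paragraph*{Toolbox.}
The ingredients and their origins are as follows.
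\begin{itemize}
\item A difference cover~\cite{Maekawa,BK} turns the input into $\Oh(n/\sqrt\ell)$ pairs of strings.
This reduction is due to~\cite{Long}; we include its proof (Lemma~\ref{lem:red}).
\item We split the pairs at a median string $M$, in the manner of Bentley's multidimensional divide-and-conquer~\cite{Bentley}.
If no mismatches are allowed, solutions that use both halves are handled by two passes with a stack (Lemma~\ref{lem:scan}).
As in~\cite{CIMS,FGKU}, only lexicographic neighbors matter, but no search trees are needed to find them.
\item If mismatches are allowed, such solutions are handled by three calls with one mismatch fewer (Lemma~\ref{lem:fix}).
Altering strings around a pivot instead of along heavy paths appears in~\cite{BBM}, the work closest to this step,
and the use of a special letter comes from~\cite{CGL,Long}. We take a new special letter for each mismatch.
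The number of mismatches left is then a parameter of the call, and individual strings carry no costs or budgets.
\end{itemize}

\section{Preliminaries}
We work in the word RAM model. As for the linear-time suffix tree construction used in~\cite{Long},
the letters of $X$ and $Y$ are assumed to be sortable in linear time. Logarithms are binary.

For a string $U=U[1]\cdots U[|U|]$, we write $U[i\dd j]$, $U[\dd j]$, and $U[i\dd]$ for its factors, prefixes, and suffixes,
and $U^R$ for its reverse. A \emph{mismatch} of $(U,V)$ is a position $i\le\min(|U|,|V|)$ with $U[i]\ne V[i]$.
Let $\LCP_d(U,V)$ be the largest $t\le\min(|U|,|V|)$ such that at most $d$ of the positions $1,\ldots,t$ are mismatches,
and let $\LCP=\LCP_0$.

Strings are ordered lexicographically, and $M$ lies \emph{between} $U$ and $V$ if $U\le M\le V$ or $V\le M\le U$.
In that case every common prefix of $U$ and $V$ is also a prefix of $M$. This gives the equality in the following fact;
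the inequality is immediate.

\begin{fact}\label{fct:min}
$\LCP(U,V)\ge\min(\LCP(U,M),\LCP(V,M))$, with equality if $M$ lies between $U$ and $V$.
\end{fact}

We import two textbook results.

\begin{fact}[\cite{KSB,Kasai,BFC}]\label{fct:lcp}
After $\Oh(n)$-time preprocessing, the $\LCP$ of any two suffixes of $X$, $Y$, $X^R$, and $Y^R$ can be computed in $\Oh(1)$ time.
\end{fact}

\begin{fact}[\cite{BFPRT}]\label{fct:select}
The element of a given rank among $m$ elements can be found deterministically with $\Oh(m)$ comparisons and $\Oh(m)$ further steps.
\end{fact}

Every string in our algorithm is a suffix of $X$, $Y$, $X^R$, or $Y^R$ with at most $k$ letters overwritten.
We store it as a pointer to the suffix and a list of the changes, sorted by position.
For two such strings, the changed positions cut the common range into at most $2k+1$ unchanged stretches.
We go from left to right, applying Fact~\ref{fct:lcp} to each stretch and inspecting each changed position directly (cf.~\cite{LV}).
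Hence computing an $\LCP$, comparing two strings, and copying a string with one more change each take $\Oh(k+1)$ time.

\section{Reduction to Colored Pairs of Strings}
An \emph{item} is a pair of strings $u=(u_1,u_2)$, colored red or blue. For a list $S$ of items and integers $p,q\ge0$, define
\begin{align*}
\score_{p,q}(u,v)&=\LCP_p(u_1,v_1)+\LCP_q(u_2,v_2),\\
\opt_{p,q}(S)&=\max\{\score_{p,q}(u,v): u\in S\text{ is red},\ v\in S\text{ is blue}\}.
\end{align*}
Throughout, the maximum of an empty set is $0$.

We may assume that $\ell\le n$. Let $s=\lfloor\sqrt\ell\rfloor$, and let $S_\ell$ consist of
\begin{itemize}
\item a red item $((X[\dd a-1])^R,X[a\dd])$ for each position $a$ of $X$ with $a\bmod s=0$, and
\item a blue item $((Y[\dd b-1])^R,Y[b\dd])$ for each position $b$ of $Y$ with $b\bmod s^2<s$.
\end{itemize}
Then $|S_\ell|\le n$ and $|S_\ell|\le n/s+s(n/s^2+1)=\Oh(n/\sqrt\ell)$.

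\begin{lemma}[cf.~\cite{Long}]\label{lem:red}
$\LCF_k(X,Y)\ge\max_{p+q=k}\opt_{p,q}(S_\ell)$, with equality if $\LCF_k(X,Y)\ge\ell$.
\end{lemma}
\begin{proof}
The score of the items at positions $a$ and $b$ is the length of two factors, aligned at $a$ and $b$, with at most $p$ mismatches
before these positions and at most $q$ from them onwards. This proves the inequality.

Now let optimal factors of length at least $\ell$ start at position $i$ of $X$ and position $j$ of $Y$.
Put $r=(j-i)\bmod s$ and $\delta=(r-j)\bmod s^2$.
Then $(j+\delta)\bmod s^2=r<s$ and $i+\delta\equiv i+r-j\equiv0\pmod s$.
Since $\delta<\ell$, the positions $i+\delta$ and $j+\delta$ lie inside the factors, and so they define a red item $u$ and a blue item $v$.
If the factors have $p$ mismatches among their first $\delta$ positions, then $\score_{p,k-p}(u,v)\ge\LCF_k(X,Y)$.
\end{proof}

We say that a string $M$ \emph{separates} items $u$ and $v$ if it lies between $u_1$ and $v_1$.
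The next two sections show how to deal with all the pairs separated by a given string at once.

\section{The Case of No Mismatches}

\begin{lemma}\label{lem:scan}
Given a string $M$ and a list $S$ sorted by second components, we can compute in $\Oh((k+1)|S|)$ time
a number $\Scan(S,M)\le\opt_{0,0}(S)$ such that $\Scan(S,M)\ge\score_{0,0}(u,v)$
whenever $M$ separates a red item $u\in S$ and a blue item $v\in S$.
\end{lemma}
\begin{proof}
Give each item $x$ the weight $w(x)=\LCP(x_1,M)$. On each side of $x$ in the list, link $x$ to the nearest item
of weight at least $w(x)$, if there is one. One pass in each direction finds these links:
on reaching $x$, pop all lighter items from the top of a stack, link $x$ to the new top (if any), and push $x$.
Let $\Scan(S,M)$ be the largest $\score_{0,0}$ of two linked items of different colors.
There are at most $2|S|$ links, so the running time and the upper bound follow.

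Let $u,v$ be as in the statement and let $t=\LCP(u_1,v_1)$. By Fact~\ref{fct:min}, $t=\min(w(u),w(v))$.
Take the part of the list with ends $u$ and $v$, and strike out the items of weight less than $t$.
The two ends survive and differ in color, so some consecutive survivors $x,y$ differ in color.
All items between $x$ and $y$ are lighter than both, so the lighter of the two (either one, in a tie) is linked to the other.
Fact~\ref{fct:min} gives $\LCP(x_1,y_1)\ge t$.
Moreover, $x_2$ and $y_2$ lie between $u_2$ and $v_2$, so $\LCP(x_2,y_2)\ge\LCP(u_2,v_2)$.
Thus $\score_{0,0}(x,y)\ge\score_{0,0}(u,v)$.
\end{proof}

\section{Removing One Mismatch}
Fix a string $M$ and a letter $\$$. For a string $U$, let $i$ be the first mismatch of $(U,M)$.
We obtain $U^M$ from $U$ by overwriting $U[i]$ with $M[i]$, and $U^{\$}$ by overwriting $U[i]$ with $\$$.
If $(U,M)$ has no mismatch, then $U^M=U^{\$}=U$.

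\begin{lemma}\label{lem:fix}
If $d\ge1$ and $\$$ occurs in neither $U$ nor $V$, then
\[
\LCP_d(U,V)\ \ge\ \max\bigl\{\LCP_{d-1}(U^M,V),\ \LCP_{d-1}(U,V^M),\ \LCP_{d-1}(U^{\$},V^{\$})\bigr\},
\]
with equality if $M$ lies between $U$ and $V$.
\end{lemma}
\begin{proof}
Each of the three pairs retains all but at most one of the mismatches of $(U,V)$.
In the first two, at most one letter has changed. In the third, a mismatch can disappear only at a position
where both strings hold $\$$, and there is at most one such position. This proves the inequality.

Suppose that $M$ lies between $U$ and $V$. Let $t_U=\LCP(U,M)$, $t_V=\LCP(V,M)$, and $t=\LCP(U,V)$.
By Fact~\ref{fct:min}, $t=\min(t_U,t_V)$, so none of the first $t$ letters is ever overwritten.
If $t=\min(|U|,|V|)$, all four values in the statement equal $t$.
Otherwise $t+1$ is the first mismatch of $(U,V)$. Also $|M|>t$, since a proper prefix of both $U$ and $V$ does not lie between them.
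There are three cases.
\begin{itemize}
\item If $t=t_U<t_V$, then $U^M$ receives the letter $M[t+1]=V[t+1]$ at position $t+1$.
\item If $t=t_V<t_U$, then $V^M$ receives the letter $M[t+1]=U[t+1]$ at position $t+1$.
\item If $t=t_U=t_V$, then $U^{\$}$ and $V^{\$}$ both receive $\$$ at position $t+1$.
\end{itemize}
So one of the three pairs has exactly the mismatches of $(U,V)$ other than the first, and its $\LCP_{d-1}$ equals $\LCP_d(U,V)$.
\end{proof}

\begin{example}
Let $U=\texttt{ab}$ and $M=\texttt{bb}$. For $V=\texttt{cb}$, only the third pair, $(\texttt{\$b},\texttt{\$b})$, attains $\LCP_1(U,V)=2$.
We could not use $(U^M,V^M)$ in its place: for $V=\texttt{bc}$ we have $U^M=V^M=\texttt{bb}$, although $\LCP_1(U,V)=1$.
\end{example}

\section{Main Result}
Add $k$ new letters $\$_1,\ldots,\$_k$ at the end of the alphabet.
The following procedure computes $\opt_{p,q}(S)$. Each call works on its own copy of its list.
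As in merge sort, a call with $p=q=0$ also hands back its list sorted by second components.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
$\Solve(S,p,q)$:
\begin{enumerate}
\item If $|S|\le1$, return $0$.
\item\label{st:swap} If $p=0<q$, exchange $p$ with $q$, and exchange the two components of every item.
\item\label{st:split} Let $M$ be the first component of rank $\lceil|S|/2\rceil$.
Split $S$ into lists $S^-$ and $S^+$ of sizes $\lceil|S|/2\rceil$ and $\lfloor|S|/2\rfloor$
so that $x_1\le M\le y_1$ for all $x\in S^-$ and $y\in S^+$.
\item\label{st:halves} Compute $\Solve(S^-,p,q)$ and $\Solve(S^+,p,q)$.
\item\label{st:scan} If $p=0$ (and hence $q=0$), sort $S$ by second components by merging the two lists handed back in
Step~\ref{st:halves}, and compute $\Scan(S,M)$.
\item\label{st:fix} If $p>0$, let $\$=\$_{p+q}$ and compute $\Solve(S',p-1,q)$ for three copies $S'$ of $S$:
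\begin{enumerate}
\item one with $x_1$ replaced by $x_1^M$ in every red item $x$;
\item one with $x_1$ replaced by $x_1^M$ in every blue item $x$;
\item one with $x_1$ replaced by $x_1^{\$}$ in every item $x$.
\end{enumerate}
\item Return the largest value computed in Steps~\ref{st:halves}--\ref{st:fix}.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lemma}\label{lem:solve}
Let $p+q=k$ and $m=|S_\ell|\le2^h$ for an integer $h\ge 0$. Then $\Solve(S_\ell,p,q)$ returns $\opt_{p,q}(S_\ell)$
in $\Oh\bigl((k+1)4^k\binom{h+k+1}{k+1}m\bigr)$ time and $\Oh((k+1)^2m)$ working space.
\end{lemma}
\begin{proof}
Call $d=p+q$ the \emph{budget} of a call $\Solve(S,p,q)$.
In a call with budget $d$, each string has at most $k-d$ overwritten letters and contains none of $\$_1,\ldots,\$_d$.
Indeed, this holds initially, and Step~\ref{st:fix}, which lowers the budget to $d-1$, writes at most one letter per string:
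either $\$_d$ or a letter of $M$, which is itself a string of the call.
So our representation of strings applies, and so does Lemma~\ref{lem:fix} in Step~\ref{st:fix}.

\emph{Correctness.}
We show by induction on $|S|+d$ that each call returns $\opt_{p,q}(S)$.
This is clear for $|S|\le1$, and Step~\ref{st:swap} preserves all scores.
No value computed afterwards exceeds $\opt_{p,q}(S)$, by the inductive hypothesis and Lemmas~\ref{lem:scan} and~\ref{lem:fix}.
Conversely, take a red item $u$ and a blue item $v$.
If they fall in the same half, Step~\ref{st:halves} yields at least $\score_{p,q}(u,v)$.
Otherwise $M$ separates them. If $p=0$, Step~\ref{st:scan} then yields at least their score by Lemma~\ref{lem:scan}.
If $p>0$, then by Lemma~\ref{lem:fix} their copies $u',v'$ in one of the three lists satisfy
$\score_{p-1,q}(u',v')=\score_{p,q}(u,v)$, and Step~\ref{st:fix} yields at least this value.

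\emph{Time.}
Apart from its recursive calls, a call takes $\Oh(k+1)$ time per item, by Fact~\ref{fct:select} and Lemma~\ref{lem:scan}.
Let $f(g,d)$ be the largest number of calls that one item and its copies take part in, starting from (and including)
a call with $|S|\le2^g$ and budget $d$. An item enters one call in Step~\ref{st:halves} and, if $d>0$, three calls in Step~\ref{st:fix}.
Hence $f(0,d)=1$, $f(g,0)\le g+1$, and, for $g,d\ge1$,
\[
f(g,d)\ \le\ 1+f(g-1,d)+3f(g,d-1)\ \le\ f(g-1,d)+4f(g,d-1).
\]
Since $\binom{g+d}{d+1}+\binom{g+d}{d}=\binom{g+d+1}{d+1}$, induction gives $f(g,d)\le4^d\binom{g+d+1}{d+1}$.
The total time is $\Oh((k+1)f(h,k)m)$.

\emph{Space.}
Each active call holds $\Oh(|S|)$ items of $\Oh(k+1)$ words each.
Along a chain of nested calls the budget takes at most $k+1$ values.
While it stays the same, the lists are halved, so their sizes sum to $\Oh(m)$.
\end{proof}

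In the statement below, $k^k=1$ for $k=0$.

\begin{theorem}[Charalampopoulos et al.~\cite{Long}]\label{thm:main}
If $k=\Oh(\log n)$, a deterministic algorithm solves \textup{LCF}$_k(X,Y,\ell)$ in time
\[
\Oh\Bigl(n+\frac{2^{\Oh(k)}\,n\log^{k+1}n}{k^k\sqrt\ell}\Bigr).
\]
For constant $k$, the time is $\Oh(n+n\log^{k+1}n/\sqrt\ell)$.
\end{theorem}
\begin{proof}
In $\Oh(n)$ time we build $S_\ell$ and the structure of Fact~\ref{fct:lcp}.
We then compute the maximum of $\Solve(S_\ell,p,k-p)$ over $p=0,\ldots,k$.
We output it if it is at least $\ell$, and we output ``NONE'' otherwise.
This is correct by Lemmas~\ref{lem:red} and~\ref{lem:solve}.

With $h=\lceil\log n\rceil$, the $k+1$ calls take $\Oh\bigl((k+1)^24^k\binom{h+k+1}{k+1}n/\sqrt\ell\bigr)$ time.
As $k=\Oh(\log n)$, we have $h+k+1\le c\log n$ for a constant $c$, and so
\[
\binom{h+k+1}{k+1}\ \le\ \Bigl(\frac{e(h+k+1)}{k+1}\Bigr)^{k+1}\ \le\ \frac{(ec)^{k+1}\log^{k+1}n}{k^k}.
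\]
The factor $(k+1)^24^k(ec)^{k+1}$ is $\Oh(2^{\Oh(k)})$, which gives the stated bound.
\end{proof}

By Lemma~\ref{lem:solve}, the algorithm uses $\Oh(n+(k+1)^2n/\sqrt\ell)$ space, which is $\Oh(n)$ for constant $k$ and every $\ell$.
Its running time is linear once $\ell$ reaches a threshold of the form $2^{\Oh(k)}\log^{2k+2}n/k^{2k}$.
In particular, we recover the result of~\cite{Long} on the Long LCF$_k$ problem.

\begin{corollary}
For constant $k$ and $\ell=\Omega(\log^{2k+2}n)$, the problem \textup{LCF}$_k(X,Y,\ell)$ is solvable in $\Oh(n)$ time and space.
\end{corollary}

\end{document}
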